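\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\DNR}{\mathsf{DNR}}
\newcommand{\out}[2]{#1\langle #2\rangle}

\title{Minimal degrees of slowly growing DNR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h\geq 2$ be a computable function tending to infinity, however slowly. We prove that for every $X\in\omega^\omega$, some $h$-bounded function of minimal Turing degree differs from $X$ at every argument. Earlier results required $h$ to grow very fast. It follows that there is a minimal degree of effective Hausdorff dimension $1$, and that the reals of minimal degree form a set of classical Hausdorff dimension $1$.

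We reduce the theorem to a lemma which splits any number of bushy trees at the cost of a factor $3$ in their width. The proof of the lemma resembles Liu's cross constraint argument, using the fact that a large class of colorings has almost disjoint members.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure how much a combinatorial problem can encode is to ask which Turing degrees an instance can force below all of its solutions. If every instance has a solution of minimal degree, then no instance can force even a pair of incomparable degrees. We ask when this happens for the following problem.
\begin{itemize}
\item Let $h:\omega\to\omega\setminus\{0,1\}$. An instance of $\DNR_h$ is an arbitrary $X\in\omega^\omega$.
\item A solution to $X$ is a function $G$ with $G(n)<h(n)$ and $G(n)\neq X(n)$ for all $n$.
\end{itemize}
If $X(n)=\varphi^Y_n(n)$ whenever the latter converges, then the solutions are diagonally non recursive (DNR) relative to $Y$. The problem gets stronger as $h$ gets smaller. For constant $h$ it encodes the PA degrees \cite{J}, which are not minimal.

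\medskip
\noindent\textbf{Coding power of $\DNR_h$.}
An \emph{order function} is a computable, nondecreasing, unbounded function with values at least $2$. Khan and Miller \cite{KM} found a very fast order function $h$ for which every $\DNR_h$ instance has a solution of minimal degree. They left the following open.

\begin{question}\label{q:dnr}
Does this hold for every order function $h$?
\end{question}

The answer is yes, and we determine exactly which computable bounds work.

\begin{theorem}\label{th:main}
Let $h:\omega\to\omega\setminus\{0,1\}$ be computable. Every $\DNR_h$ instance has a solution of minimal degree if and only if $\lim_n h(n)=\infty$.
\end{theorem}

To make $G$ minimal we must arrange, for a given functional, that many strings have bushy sets of extensions with pairwise incompatible outputs. In the earlier proofs the loss of width in this step grows with the number of strings, and $h$ has to pay for it. Our Lemma \ref{lem:split} makes the loss constant.

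The argument resembles Liu's proof \cite{L1} that finite products of $2$-colorings do not encode $3$-colorings. He considers the class of all colorings for which the output of a functional can be confined to one color. If this class is large, it has almost disjoint members whose witnesses can be imposed together, and this confines the output to a finite set. We apply a similar step to colorings of the \emph{possible outputs} of the functional. The witnesses are small sets in the sense of bushy trees, and largeness is measured by density. The role of Liu's cross constraint lemma is played by the following form of a theorem of Frankl \cite{F}.

\begin{lemma}\label{lem:cross}
Let $I$ be finite and let $Q\subseteq 2^I$ satisfy $|Q|>4^{-t/3}\,2^{|I|}$. Then there are $C_0,C_1,C_2\in Q$, not necessarily distinct, such that
\[|C_0^{-1}(1)\cap C_1^{-1}(1)\cap C_2^{-1}(1)|<t.\]
\end{lemma}

The threshold density does not depend on $I$. So if the output above a string cannot be confined to few values, then nearly all colorings allow us to steer it into a prescribed color. One coloring then serves any given number of strings.

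\medskip
\noindent\textbf{Dimension of the minimal degrees.}
No Martin-L\"of random real has minimal degree, since its two halves are Turing incomparable (see \cite{DH}). In particular the reals of minimal degree form a null set. Much of the interest in Question \ref{q:dnr} comes from the following problem (see \cite{KM}).

\begin{question}\label{q:dim}
Is there a real of minimal degree with positive effective Hausdorff dimension? What is the Hausdorff dimension of the set of reals of minimal degree?
\end{question}

Recall that the effective Hausdorff dimension of $Z$ is $\liminf_n K(Z\uhr n)/n$, where $K$ is prefix-free complexity. We show that a minimal degree can come within any order function of randomness, relative to any oracle.

\begin{theorem}\label{th:dim}
For every oracle $Y$ there is a minimal degree which contains, for every order function $d$, a real $Z$ with
\[K^Y(Z\uhr n)\geq n-d(n)-O(1).\]
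The set of reals of minimal degree has Hausdorff dimension $1$.
\end{theorem}

\medskip
\noindent\textbf{Related literature.}
The closest earlier results known to us are the following.
\begin{itemize}
\item Kumabe and Lewis \cite{KL} constructed a DNR function of minimal degree, answering a question of Sacks. Khan and Miller \cite{KM} extended this to arbitrary instances by using partial trees. Our forcing follows these two papers, and the new ingredient is Lemma \ref{lem:split}.

\item In \cite{KM} the cost of splitting $N$ strings is exponential in $N$. Liu \cite{L2} made it linear. This gives the conclusion of Theorem \ref{th:main} for order functions with $h(n)/(\prod_{m<n}h(m))^k\to\infty$ for all $k$.

\item Greenberg and Miller \cite{GM} proved that DNR functions with a slow enough bound compute reals of effective Hausdorff dimension $1$. We use their method to derive Theorem \ref{th:dim}. For packing dimension, a minimal degree of dimension $1$ was obtained by Downey and Greenberg \cite{DG}.

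\item The cross constraint method of \cite{L1} was developed further by Cervelle, Gaudelier and Patey \cite{CGP}, again for products of Ramsey's theorem. The dimension question is mentioned in the literature review of \cite{L1} but is not studied there.
\end{itemize}

\medskip
\noindent\textbf{Organization.}
Section \ref{sec:main} derives Theorem \ref{th:main} from Lemma \ref{lem:split}. Section \ref{sec:split} proves Lemmas \ref{lem:cross} and \ref{lem:split}. Section \ref{sec:var} gives two variants of the main theorem. Section \ref{sec:dim} proves Theorem \ref{th:dim}.

\medskip
\noindent\textbf{Notations.}
The letters $\sigma,\tau,\rho,\lambda,\xi$ range over $\omega^{<\omega}$, the letters $\alpha,\beta$ range over $2^{<\omega}$, and $\bot$ is the empty string. A \emph{child} of $\tau$ is an extension of length $|\tau|+1$. We write $[A]^\preceq$ for the set of strings extending a member of $A$, and $[T]$ for the set of paths through a tree $T$. The tree $h^{<\omega}$ consists of the strings $\tau$ with $\tau(n)<h(n)$ for all $n<|\tau|$.

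A Turing functional is a computable monotone map $\xi\mapsto\Phi^\xi$ from $\omega^{<\omega}$ to $2^{<\omega}$. We put $\Phi^G=\bigcup_n\Phi^{G\uhr n}$, which is \emph{total} if it is infinite. For $W\subseteq\omega^{<\omega}$ and $O\subseteq 2^n$, let
\[\out{W}{O}=\{\xi\in W:\Phi^\xi\text{ extends a member of }O\}.\]
A \emph{width} is a function from $\omega$ to $\omega\setminus\{0\}$. Arithmetic on widths is pointwise.

\section{Weakness of $\DNR_h$}\label{sec:main}

In this section we prove Theorem \ref{th:main}. A condition will consist of a wide tree and a narrow set of forbidden strings. For each functional there are two cases. Either we can lock its output to a computable real by forbidding a few more strings, or we can pass to a subtree on which the output determines the path. We first fix the language for this.

\begin{definition}[Big and small]
Let $p$ be a width. A \emph{$p$-bushy tree above $\sigma$} is a finite set $S$ of extensions of $\sigma$ such that
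\begin{itemize}
\item $S$ contains $\sigma$ and every string between $\sigma$ and a member of $S$;
\item every $\tau\in S$ that is not a leaf has at least $p(|\tau|)$ children in $S$.
\end{itemize}
A set $A$ is \emph{$p$-big above $\sigma$} if it contains all leaves of such a tree. Otherwise it is \emph{$p$-small above $\sigma$}.
\end{definition}

A big set is nonempty, and every set containing $\sigma$ is big above $\sigma$. A set that is $p$-big above $\sigma$ is also $p'$-big above $\sigma$ if $p'(n)\leq p(n)$ for all $n\geq|\sigma|$. The next facts are standard \cite{KM}.

\begin{lemma}\label{lem:bushy}
\
\begin{enumerate}
\item If $A$ is $p$-big above $\sigma$ and $A'$ is $p$-big above every member of $A$, then $A'$ is $p$-big above $\sigma$.
\item If $A$ is $p$-small and $A'$ is $p'$-small above $\sigma$, then $A\cup A'$ is $(p+p')$-small above $\sigma$.
\item If $A$ is $p$-small above $\sigma$, then so is $\{\tau:A\text{ is $p$-big above }\tau\}$.
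\item If $A$ is $p$-small above $\sigma$ and contains no initial segment of $\sigma$, then $[A]^\preceq$ is $p$-small above $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), graft witnessing trees onto the leaves of a witnessing tree. Item (3) follows from (1). For (2), take a $(p+p')$-bushy tree with leaves in $A\cup A'$. By induction from the leaves, above each of its nodes either $A$ is $p$-big or $A'$ is $p'$-big. For (4), take a $p$-bushy tree with leaves in $[A]^\preceq$ and cut each branch at its first node in $A$.
\end{proof}

\begin{definition}[Splitting]
Fix a functional $\Phi$. Two sets $A_0,A_1$ of strings are \emph{split} if $\Phi^{\xi_0}$ and $\Phi^{\xi_1}$ are incompatible for all $\xi_0\in A_0$ and $\xi_1\in A_1$. A \emph{$p$-splitting above $\tau$ in $W$} is a pair of split finite sets $A_0,A_1\subseteq W$ of extensions of $\tau$, both $p$-big above $\tau$. We call $A_0$ and $A_1$ its \emph{halves}.
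\end{definition}

Every $\xi$ in a splitting above $\tau$ satisfies $|\Phi^\xi|>|\Phi^\tau|$, because $\Phi^\xi$ is incompatible with some extension of $\Phi^\tau$. The following lemma is proved in Section \ref{sec:split}. It makes no effectiveness assumption on $W$.

\begin{lemma}\label{lem:split}
Suppose that above every $\tau\in W$ there is a $3p$-splitting in $W$. Then for every finite $L\subseteq W$ there are pairwise split finite sets $A_\lambda\subseteq W$, for $\lambda\in L$, such that
\begin{itemize}
\item $A_\lambda$ is $p$-big above $\lambda$;
\item every $\xi\in A_\lambda$ extends $\lambda$ and satisfies $|\Phi^\xi|>|\Phi^\lambda|$.
\end{itemize}
\end{lemma}

The complementary case is handled as in \cite{KL,KM}.

\begin{lemma}\label{lem:lock}
Let $T$ be a c.e.\ tree, and suppose there is no $p$-splitting above $\tau$ in $T$. Then there is a set $D\subseteq T$, closed under extension within $T$ and $3p$-small above $\tau$, with the following property: if $G\in[T]$ has no initial segment in $D$, then $\Phi^G$ is either not total or computable.
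\end{lemma}
\begin{proof}
If $\out{T}{2^n}$ is $3p$-small above $\tau$ for some $n$, let $D$ be this set. So assume that all these sets are $3p$-big. In the rest of the proof, big and small are meant above $\tau$.

Call $\alpha$ \emph{heavy} if $\out{T}{\{\alpha\}}$ is $p$-big. We claim that there is a heavy string of each length $n$. Otherwise take an inclusion-minimal $O\subseteq 2^n$ such that $\out{T}{O}$ is $p$-big. For $\alpha\in O$, both $\out{T}{O\setminus\{\alpha\}}$ and $\out{T}{\{\alpha\}}$ are $p$-small, so $\out{T}{O}$ is $2p$-small. Hence $\out{T}{2^n\setminus O}$ is $p$-big. These two sets contain the halves of a $p$-splitting, a contradiction.

Two incompatible heavy strings would also give a $p$-splitting. So the heavy strings are exactly the initial segments of one real $Z$. Being heavy is a c.e.\ property, so $Z$ is computable. Let
\[D=\{\xi\in T:\Phi^\xi\text{ is not an initial segment of }Z\}.\]
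If $D$ were $p$-big, it would have a finite $p$-big subset. For large $n$, this subset and $\out{T}{\{Z\uhr n\}}$ would be split, giving a $p$-splitting. So $D$ is $p$-small, and it has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose first that $h$ does not tend to infinity. Then there are $k$ and a computable sequence $n_0<n_1<\cdots$ with $h(n_e)\leq k$ for all $e$. Choose $X$ with $X(n_e)=\varphi_e(e)$ whenever this converges. Every solution computes a $k$-valued DNR function, so it has PA degree \cite{J}. It therefore computes a Martin-L\"of random real, and its degree is not minimal.

Now suppose $\lim_n h(n)=\infty$, and fix an instance $X$. A \emph{condition} is a tuple $(\sigma,T,B,p,q)$ such that:
\begin{itemize}
\item $T\subseteq h^{<\omega}$ is a c.e.\ tree and $\sigma\in T$;
\item $p,q$ are computable widths, $p(n)\leq q(n)$ for all $n\geq|\sigma|$, and $q/p\to\infty$;
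\item $B\subseteq\omega^{<\omega}$ is closed under extension and is $p$-small above $\sigma$;
\item every $\tau\in T\setminus B$ extending $\sigma$ has at least $q(|\tau|)$ children in $T$.
\end{itemize}
The set $B$ may have any complexity. A \emph{candidate} of the condition is a $G\in[T]$ that extends $\sigma$ and has no initial segment in $B$. A condition $(\sigma',T',B',p',q')$ \emph{extends} this one if $\sigma'\succeq\sigma$, $T'\subseteq T$ and $B'\supseteq B$. A condition \emph{forces} a requirement if all its candidates satisfy it.

The initial condition is $(\bot,h^{<\omega},B_X,2,h)$, where
\[B_X=\{\tau:\tau(n)=X(n)\text{ for some }n<|\tau|\}.\]
This set is $2$-small above $\bot$, since in a $2$-bushy tree we can always move to a child that disagrees with $X$ at its last place. Every candidate of the initial condition is a solution to $X$.

Given a condition, call $\tau$ \emph{good} if $\tau\in T$, $\tau\succeq\sigma$, and $B$ is $p$-small above $\tau$. A good string is not in $B$, and replacing $\sigma$ by a good string gives an extension of the condition. By Lemma \ref{lem:bushy}(2) and (3), for every width $w$:
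\begin{equation}\label{eq:good}
\begin{array}{l}
\text{if $\tau$ is good and $A\subseteq T$ is $(w+p)$-big above $\tau$,}\\
\text{then the set of good members of $A$ is $w$-big above $\tau$.}
\end{array}
\end{equation}
Moreover, fewer than $p(|\tau|)$ of the children in $T$ of a good $\tau$ fail to be good. So every good string has a good child, and every long enough good string has two. It follows that, for any given computable function, we can properly extend $\sigma$ so as to force $G$ to differ from it.

The remaining requirements are
\[\mathcal{R}_\Phi:\quad\text{if $\Phi^G$ is total, then $\Phi^G$ is computable or $G\leq_T\Phi^G$.}\]

\begin{claim}\label{cl:force}
Every condition $(\sigma,T,B,p,q)$ has an extension forcing $\mathcal{R}_\Phi$.
\end{claim}
\begin{proof}
Let $m=\lceil\sqrt{pq}\,\rceil$. This is a computable width with $m/p\to\infty$ and $q/m\to\infty$. After replacing $\sigma$ by a long good string, we may assume that
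\begin{equation}\label{eq:widths}
p(n)\leq m(n)\quad\text{and}\quad 22\,m(n)\leq q(n)\qquad\text{for all }n\geq|\sigma|.
\end{equation}

\medskip
\textbf{Case 1.} Above some good $\tau$ there is no $7m$-splitting in $T$.

Lemma \ref{lem:lock} gives a set $D$ that is $21m$-small above $\tau$. Since $\tau\notin D$ and $D$ is closed under extension within $T$, no initial segment of $\tau$ is in $D$. By Lemma \ref{lem:bushy}(2) and (4) and by \eqref{eq:widths}, the set $B\cup[D]^\preceq$ is $22m$-small above $\tau$. So $(\tau,T,B\cup[D]^\preceq,22m,q)$ is a condition. It extends the given one and forces $\mathcal{R}_\Phi$.

\medskip
\textbf{Case 2.} Above every good $\tau$ there is a $7m$-splitting in $T$.

Let $W$ be the set of good strings. By \eqref{eq:good} and \eqref{eq:widths}, above every $\tau\in W$ there is a $6m$-splitting in $W$. So Lemma \ref{lem:split} applies to $W$ with the width $2m$.

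A \emph{reserve} for $\rho$ is a finite set $A\subseteq T$ of extensions of $\rho$ that is $2m$-big above $\rho$ and satisfies $|\Phi^\xi|>|\Phi^\rho|$ for all $\xi\in A$. Its members are proper extensions of $\rho$. We enumerate a set of \emph{active} strings $\rho$, each with a reserve $A_\rho$. At the start $\sigma$ is active, with a reserve given by Lemma \ref{lem:split}. For each active $\rho$ we search for
\begin{enumerate}
\item an $m$-bushy tree $S_\rho$ above $\rho$ whose leaves are in $A_\rho$, and
\item pairwise split reserves $A_\lambda$ for the leaves $\lambda$ of $S_\rho$.
\end{enumerate}
The search is effective because $T$ is c.e., and it does not refer to $B$. If it succeeds, we keep the first objects found, and each leaf $\lambda$ of $S_\rho$ becomes active with reserve $A_\lambda$. If it never succeeds, we call $\rho$ \emph{dead}.

No good active $\rho$ is dead. Indeed, by \eqref{eq:good} there is an $m$-bushy tree above $\rho$ whose leaves are good members of $A_\rho$, and Lemma \ref{lem:split} provides pairwise split reserves for these leaves.

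Let $T'$ consist of the initial segments of $\sigma$ and the members of all the trees $S_\rho$. It is a c.e.\ subtree of $T$, obtained by repeatedly grafting finite trees onto leaves. Let $B'$ be the closure under extension of $B\cup\{\rho:\rho\text{ is dead}\}$. The set $B$ is $p$-big above each of its own members and above each dead string. None of these strings is an initial segment of $\sigma$. So $B'$ is $p$-small above $\sigma$, by Lemma \ref{lem:bushy}(3) and (4). Every $\tau\in T'\setminus B'$ extending $\sigma$ is a non-leaf of some $S_\rho$, so it has at least $m(|\tau|)$ children in $T'$. Thus $(\sigma,T',B',p,m)$ is a condition extending the given one.

Let $G\in[T']$. There are active strings $\sigma=\rho_0\prec\rho_1\prec\cdots\prec G$ such that $\rho_{s+1}$ is a leaf of $S_{\rho_s}$. Since $\rho_{s+1}\in A_{\rho_s}$, the lengths $|\Phi^{\rho_s}|$ increase, so $\Phi^G$ is total. We have $\rho_{s+2}\in A_{\rho_{s+1}}$, and the reserves of the leaves of $S_{\rho_s}$ are pairwise split. Hence $\rho_{s+1}$ is the only leaf $\lambda$ of $S_{\rho_s}$ such that $\Phi^\xi\prec\Phi^G$ for some $\xi\in A_\lambda$. So $\Phi^G$ computes $\rho_{s+1}$ from $\rho_s$, uniformly in $s$, and $G\leq_T\Phi^G$.
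\end{proof}

Starting from the initial condition, build a sequence of conditions, each extending the previous one, that forces every $\mathcal{R}_\Phi$ and forces $G$ to differ from every computable function. The first components have unbounded length. Let $G$ be their union. If $(\sigma,T,B,p,q)$ occurs in the sequence, then all later first components lie in $T\setminus B$, so $G$ is a candidate of this condition. Therefore $G$ is a noncomputable solution to $X$, and every set it computes is either computable or computes $G$.
\end{proof}

\section{Splitting by almost disjoint colorings}\label{sec:split}

\subsection{The combinatorial lemma}
Lemma \ref{lem:cross} says that a $3$-wise $t$-intersecting family has density exponentially small in $t$. This is due to Frankl, with a better constant (see \cite{F}). For completeness we give a short induction in the style of Talagrand \cite{T}.

\begin{proof}[Proof of Lemma \ref{lem:cross}]
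For $Q\subseteq 2^I$ write $\mu(Q)=|Q|/2^{|I|}$. Call a triple $Q_0,Q_1,Q_2\subseteq 2^I$ \emph{$t$-intersecting} if $|\bigcap_{i<3}C_i^{-1}(1)|\geq t$ whenever $C_i\in Q_i$ for all $i<3$. It suffices to prove that every such triple satisfies
\begin{equation}\label{eq:frankl}
\mu(Q_0)\mu(Q_1)\mu(Q_2)\leq 4^{-t}.
\end{equation}
We use induction on $|I|$, for all $t$ at once. The case $t=0$ is trivial. If $I=\emptyset$ and $t>0$, then some $Q_i$ is empty. So let $t>0$ and fix $x\in I$. We may assume that each $Q_i$ is closed upward in the pointwise order, since taking these closures keeps the triple $t$-intersecting.

For $c<2$, let $Q_i^c$ be the set of restrictions to $I\setminus\{x\}$ of the colorings $C\in Q_i$ with $C(x)=c$. Put $a_i=\mu(Q_i^1)$ and $b_i=\mu(Q_i^0)$. Then $b_i\leq a_i$ and $\mu(Q_i)=(a_i+b_i)/2$. Let $P=a_0a_1a_2$. If $P\leq 4^{-t}$ we are done, so assume that $P>4^{-t}$, and put $y=4^{-t}/P<1$.

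The triple $Q_0^1,Q_1^1,Q_2^1$ is $(t-1)$-intersecting. By induction $P\leq 4^{1-t}$, that is, $y\geq 1/4$. Replacing any one $Q_i^1$ by $Q_i^0$ gives a $t$-intersecting triple. By induction $Pb_i/a_i\leq 4^{-t}$, that is, $b_i\leq ya_i$. Therefore
\[\mu(Q_0)\mu(Q_1)\mu(Q_2)\leq P\Big(\frac{1+y}{2}\Big)^3\leq Py=4^{-t}.\]
The second inequality holds on $[1/4,1]$ by convexity, because it holds at $y=1$ and at $y=1/4$, where it amounts to $125/512\leq 128/512$.
\end{proof}

\subsection{Splitting many strings at once}

\begin{proof}[Proof of Lemma \ref{lem:split}]
We first show that the output cannot be confined to few values.

\begin{claim}\label{cl:avoid}
Let $\tau\in W$ and $t\in\omega$. For all large enough $n$ and all $E\subseteq 2^n$ with $|E|\leq t$, the set $\out{W}{2^n\setminus E}$ is $3p$-big above $\tau$.
\end{claim}
\begin{proof}
Fix a $3p$-splitting in $W$ above each member of $W$. Let $F_0=\{\tau\}$, and let $F_{s+1}$ be the union of all halves of the splittings above members of $F_s$. These sets are finite. Let $n$ be at least $|\Phi^\xi|$ for every $\xi\in F_0\cup\cdots\cup F_t$, and let $E=\{\alpha_1,\dots,\alpha_r\}\subseteq 2^n$ with $r\leq t$.

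We show by induction on $s\leq r$ that the set
\[F'_s=\{\xi\in F_s:\Phi^\xi\text{ is incompatible with each of }\alpha_1,\dots,\alpha_s\}\]
is $3p$-big above $\tau$. This is clear for $s=0$. Let $s<r$ and $\xi\in F'_s$. The outputs occurring in the splitting above $\xi$ have length at most $n$. Those compatible with $\alpha_{s+1}$ are thus initial segments of $\alpha_{s+1}$, so they cannot occur in both halves. Hence one half is contained in $F'_{s+1}$, and Lemma \ref{lem:bushy}(1) completes the induction.

Starting from $F'_r$, replace every string by one half of its splitting, and do this $n$ times. Each round lengthens all outputs and preserves $3p$-bigness. The resulting set is contained in $\out{W}{2^n\setminus E}$.
\end{proof}

Next we cross three colorings.

\begin{claim}\label{cl:steer}
Let $U_0,U_1\subseteq W$ be finite. There are $n$ and a coloring $C:2^n\to 2$ such that, for each $j<2$ and each $\tau\in U_j$, the set $\out{W}{C^{-1}(j)}$ is $p$-big above $\tau$.
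\end{claim}
\begin{proof}
Choose $t$ with $(|U_0|+|U_1|)\,4^{-t/3}<1$. Then choose $n$ as in Claim \ref{cl:avoid} for this $t$ and all $\tau\in U_0\cup U_1$. For each such $\tau$ and each $j<2$, let
\[Q_{\tau,j}=\{C:2^n\to 2\ \mid\ \out{W}{C^{-1}(j)}\text{ is $p$-small above }\tau\}.\]

Suppose that $Q_{\tau,0}$ has density greater than $4^{-t/3}$. By Lemma \ref{lem:cross}, it has members $C_0,C_1,C_2$ such that $E=\bigcap_{i<3}C_i^{-1}(1)$ has fewer than $t$ elements. By Lemma \ref{lem:bushy}(2),
\[\out{W}{2^n\setminus E}=\bigcup_{i<3}\out{W}{C_i^{-1}(0)}\]
is $3p$-small above $\tau$. This contradicts the choice of $n$.

So $Q_{\tau,0}$ has density at most $4^{-t/3}$. Exchanging the colors gives the same bound for $Q_{\tau,1}$. By the choice of $t$, some coloring lies outside $Q_{\tau,j}$ for all $j<2$ and $\tau\in U_j$.
\end{proof}

For each $\lambda\in L$, let $A_\lambda$ initially be one half of a $3p$-splitting above $\lambda$ in $W$. The two listed properties of $A_\lambda$ then hold. We now go through the pairs of distinct $\lambda_0,\lambda_1\in L$, one at a time. Apply Claim \ref{cl:steer} to the current sets $U_j=A_{\lambda_j}$. Replace each $\tau\in A_{\lambda_j}$ by the leaves of a $p$-bushy tree above $\tau$ whose leaves lie in $\out{W}{C^{-1}(j)}$.

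After this step $A_{\lambda_0}$ and $A_{\lambda_1}$ are split. Each $A_{\lambda_j}$ is still a finite subset of $W$, and it is still $p$-big above $\lambda_j$ by Lemma \ref{lem:bushy}(1). Pairs treated earlier remain split, since strings are only replaced by extensions. When all pairs have been treated, the sets $A_\lambda$ are as required.
\end{proof}

\section{Two variants of the main theorem}\label{sec:var}

\subsection{All order functions at once}
Theorem \ref{th:main} does not ask $h$ to be monotone, so $h$ need not tend to infinity at a computable rate. This allows a single minimal degree to serve all order functions.

\begin{proposition}\label{pr:all}
For all $X_0,X_1,\ldots\in\omega^\omega$ there is a $G$ of minimal degree which, for every $i$ and every order function $g$, computes a $\DNR_g$ solution to $X_i$.
\end{proposition}
\begin{proof}
Let $E$ be the set of triples $(j,i,e)$ such that $j\geq 2$, $i\leq j$, and $\varphi_l(j)$ converges to a value at least $e$ for some $l\leq j$. This is an infinite c.e.\ set, and it has finitely many triples for each $j$. Let $(j_n,i_n,e_n)_{n\in\omega}$ be a computable enumeration of $E$ without repetitions. Put $h(n)=j_n$ and $X(n)=X_{i_n}(e_n)$. Then $h$ is computable and tends to infinity. By Theorem \ref{th:main}, $X$ has a $\DNR_h$ solution $G$ of minimal degree.

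Fix $i$ and $g$. The function $j\mapsto\max(\{0\}\cup\{e:g(e)\leq j\})$ is total and computable, say with index $l$. So $(g(e),i,e)\in E$ whenever $g(e)\geq\max(i,l)$. For each such $e$, find the position $n$ of this triple in the enumeration. Then $G(n)<g(e)$ and $G(n)\neq X_i(e)$. This defines a $G$-computable solution at all but finitely many arguments, and the remaining values can be filled in.
\end{proof}

\subsection{Hyperimmune-free solutions}
A function that is DNR relative to $\emptyset'$ has hyperimmune degree (see \cite{P}). So the solution in Theorem \ref{th:main} cannot always be made hyperimmune-free. For ordinary DNR functions it can.

\begin{proposition}\label{pr:hif}
For every order function $h$ there is an $h$-bounded DNR function whose degree is minimal and hyperimmune-free.
\end{proposition}
\begin{proof}
We repeat the proof of Theorem \ref{th:main}, using only conditions in which $T$ is computable and $B$ is c.e. We start with
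\[B=\{\tau:\varphi_n(n)\text{ converges to }\tau(n)\text{ for some }n<|\tau|\}.\]
In Case 1 of Claim \ref{cl:force}, the set $D$ constructed in Lemma \ref{lem:lock} is computable, so the new condition has the required form.

In Case 2, for each active $\rho$ we run in parallel a second search, for a $p$-bushy tree above $\rho$ with leaves in $B$. If it succeeds first, we stop and declare $\rho$ dead. One of the two searches always succeeds, and $B$ is still $p$-big above every dead string. So $T'$ is computable, $B'$ is c.e., and the rest of the verification is unchanged.

Let $G$ be the resulting function, and let $f=\Psi^G\in\omega^\omega$ be total. Let $\Phi$ be the functional that outputs the characteristic function of the graph of its oracle, but issues the $n$-th bit only after $\Psi$ has converged on $n$. Then $\Phi^G$ is total and noncomputable, so $\mathcal{R}_\Phi$ was forced by Case 2. There we showed that $\Phi$ is total on all of $[T']$, and hence so is $\Psi$. Since $T'$ is a computable subtree of $h^{<\omega}$, compactness gives a computable bound for the values of $\Psi$ on $[T']$. In particular $f$ has a computable bound.
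\end{proof}

\section{Hausdorff dimension of the minimal degrees}\label{sec:dim}

To obtain a real of high complexity we must repeatedly choose a block of bits outside a small fraction of all blocks. A $\DNR_h$ solution avoids only one value at a time. The next lemma converts the second ability into the first. Reductions of this kind are due to Cenzer and Hinman \cite{CH}, and were used for this purpose in \cite{GM}. We include the argument because we need it for arbitrary instances.

Let $V$ be finite, and let $f$ choose an element $f(U)\in U$ from each $a$-element set $U\subseteq V$. Say that $f$ \emph{respects} $R\subseteq V$ if $f(U)\notin R$ whenever $|U\cap R|=1$.

\begin{lemma}\label{lem:select}
If $|V|\geq 2a$, then some $v\in V$ belongs to no set of size at most $|V|/(2a)$ that $f$ respects.
\end{lemma}
\begin{proof}
Let $r=|V|/(2a)$. Suppose each $v$ belongs to a set $R_v$ of size at most $r$ that $f$ respects. Join distinct $u$ and $v$ by an edge if $u\in R_v$ or $v\in R_u$. Any $s$ vertices span at most $s(r-1)$ edges, so one of them has at most $2(r-1)$ neighbors among them. Repeatedly choose such a vertex and delete it together with its neighbors. Each step deletes fewer than $2r$ vertices, so we obtain an independent set $U$ of size $a$. For $v=f(U)$ we have $U\cap R_v=\{v\}$. Thus $f$ does not respect $R_v$, a contradiction.
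\end{proof}

\begin{lemma}\label{lem:complex}
For every oracle $Y$ and order function $d$, there are an order function $g$ and a $\DNR_g$ instance such that every solution computes a noncomputable real $Z$ with $K^Y(Z\uhr n)\geq n-d(n)-O(1)$.
\end{lemma}
\begin{proof}
Put $a_j=j+2$, $c_0=1$ and $c_{j+1}=2a_jc_j$. Choose a computable sequence $0=n_0<n_1<\cdots$ such that the set $V_j$ of binary strings of length $n_{j+1}-n_j$ has at least $2a_j$ elements, and such that
\begin{equation}\label{eq:blocks}
\log_2c_{j+1}\leq\min(d(n_j),n_j/2)\qquad\text{for all }j\geq 1.
\end{equation}
Let
\[M(\alpha)=2^{|\alpha|}\sum_{\beta\succeq\alpha}2^{-K^Y(\beta)}.\]
Then $M(\bot)\leq 1$ and $|\alpha|-K^Y(\alpha)\leq\log_2M(\alpha)$. For every antichain $P$ of extensions of $\alpha$ we have
\begin{equation}\label{eq:kolm}
\sum_{\beta\in P}2^{-|\beta|}M(\beta)\leq 2^{-|\alpha|}M(\alpha).
\end{equation}
For $\alpha$ of length $n_j$, let $R_\alpha$ be the set of $v\in V_j$ such that $M(\beta)>c_{j+1}$ for some $\beta$ with $\alpha\preceq\beta\preceq\alpha v$. Applying \eqref{eq:kolm} to the minimal such strings $\beta$ shows that
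\begin{equation}\label{eq:few}
M(\alpha)\leq c_j\quad\text{implies}\quad|R_\alpha|\leq|V_j|/(2a_j).
\end{equation}

List computably, in order of increasing $j$, all triples $(j,\alpha,U)$ where $|\alpha|=n_j$ and $U$ is an $a_j$-element subset of $V_j$. Identify each triple with its position in the list, and put $g(j,\alpha,U)=a_j$. This is an order function. Number the elements of each $U$ from $0$ to $a_j-1$ in lexicographic order. If $U\cap R_\alpha$ has exactly one element, let $X(j,\alpha,U)$ be its number. Otherwise let $X(j,\alpha,U)=0$.

Let $G$ be a solution to $X$, and let $f_\alpha(U)$ be the element of $U$ with number $G(j,\alpha,U)$. Then $f_\alpha$ respects $R_\alpha$. We define $Z$ by recursion. Given $\alpha=Z\uhr n_j$, let $Z\uhr n_{j+1}=\alpha v$, where $v$ is the first element of $V_j$ satisfying Lemma \ref{lem:select} for $f_\alpha$. Finding $v$ is a finite search that uses only $f_\alpha$, so $Z\leq_T G$.

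By induction and \eqref{eq:few}, at every step $M(\alpha)\leq c_j$ and $v\notin R_\alpha$. Hence $M(Z\uhr n)\leq c_{j+1}$ for $n_j\leq n\leq n_{j+1}$. By \eqref{eq:blocks},
\[n-K^Y(Z\uhr n)\leq\min(d(n),n/2)\qquad\text{for all }n\geq n_1.\]
This gives the required bound, and it also shows that $Z$ is not computable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dim}]
There are countably many order functions $d$. Apply Proposition \ref{pr:all} to the instances given by Lemma \ref{lem:complex}. We obtain a $G$ of minimal degree which computes, for each $d$, a noncomputable real $Z$ with the required complexity. By minimality $Z\equiv_T G$.

Suppose that the set of reals of minimal degree has Hausdorff dimension less than some rational $s<1$. Then there is a set $P\subseteq 2^{<\omega}$ with $\sum_{\beta\in P}2^{-s|\beta|}\leq 1$ such that every real of minimal degree has infinitely many initial segments in $P$. By the Kraft--Chaitin theorem relative to $P$ (see \cite{DH}), we have $K^P(\beta)\leq s|\beta|+O(1)$ for $\beta\in P$. This contradicts the first part of the theorem, with $Y=P$ and $d(n)=2+\lfloor\sqrt n\rfloor$.
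\end{proof}

Cai, Greenberg and McInerney \cite{CGM} constructed an initial segment of the Turing degrees of order type $\omega$ in which each nonzero degree is DNR relative to its predecessor. Relativizing our proof gives a sequence of minimal covers, but it does not show that they form an initial segment.

\begin{question}
Given an order function $h$, is there an initial segment $\mathbf{0}=\mathbf{a}_0<\mathbf{a}_1<\cdots$ of the Turing degrees such that each $\mathbf{a}_{n+1}$ computes an $h$-bounded function that is DNR relative to $\mathbf{a}_n$?
\end{question}

\end{document}
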